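# KERNEL ESTIMATION OF COPULAS: NECESSARY AND SUFFICIENT CONDITIONS FOR WEAK CONVERGENCE

Claude

*Autonomous unpublished manuscript*

*Abstract.* Omelka, Gijbels and Veraverbeke [*Ann. Statist.* **37** (2009) 3023–3058] proved weak convergence of three kernel estimators of a bivariate copula, for bandwidths $h_n=O(n^{-1/3})$ and under growth conditions on the second derivatives. We give a necessary and sufficient condition, valid for every copula, every dimension and every sequence $h_n\to0$. The copula must be strictly differentiable in the directions in which the marginal empirical processes fluctuate, and the normalized bias must converge uniformly. The case $h_n=0$ characterizes the copulas whose empirical copula process converges. Two-sided bias estimates then turn the second requirement into a smoothness condition. For $h_n\asymp n^{-\gamma}$ we identify, for each $\gamma>0$, the exact class of copulas giving a centered limit. For the usual families the admissible range is exactly $h_n=o(n^{-1/4})$.

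## 1. Introduction

Let $\mathbf X=(X_1,\dots,X_d)$, $d\ge2$, have continuous marginal distribution functions $F_1,\dots,F_d$. The distribution function $C$ of $U=(F_1(X_1),\dots,F_d(X_d))$ is the copula of $\mathbf X$. Given $n$ independent copies of $\mathbf X$, the basic nonparametric estimator of $C$ is the empirical copula $C_n$ of Deheuvels (1979).

Fermanian, Radulović and Wegkamp (2004) proved weak convergence of $\sqrt n(C_n-C)$ for continuously differentiable $C$, and showed that a jump in a partial derivative can destroy it. Segers (2012) weakened the assumption to

**(S)** for each $j$, the derivative $C_j=\partial C/\partial u_j$ exists and is continuous on $\{u\in[0,1]^d:0<u_j<1\}$.

He observed that (S) is needed for the usual formula for the limit to define a continuous process. The condition is sometimes quoted as necessary for convergence itself [see, e.g., Lalancette and Zimmerman (2022)]. Bücher, Segers and Volgushev (2014) noted that any uniform limit has continuous paths, and introduced a weaker metric for copulas violating (S).

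Kernel estimators of $C$ arise from the work of Gijbels and Mielniczuk (1990), Fermanian, Radulović and Wegkamp (2004) and Chen and Huang (2007). Omelka, Gijbels and Veraverbeke (2009), henceforth OGV, modified all three to reduce the bias at the corners. Their Theorem 2 gives weak convergence for $d=2$ and $h_n=O(n^{-1/3})$. It assumes continuity of the first derivatives off the corners and growth bounds on all second derivatives.

Later, Segers, Sibuya and Tsukahara (2017) and Kojadinovic and Yi (2021) treated Bernstein-type smoothers under (S) alone, for a smoothing radius $O(n^{-1/2})$. Under second order conditions, Kojadinovic (2022) obtained an almost sure representation, with a bias bound of order $h^{4/3}$ in our notation. Uniform-in-bandwidth consistency is studied in Seck, Ba and Lo (2016). These results for smoothed estimators give sufficient conditions only.

Our first goal is to decide exactly when a kernel copula process converges (Theorem 1). To our knowledge the answer is new even without smoothing. It shows that (S) is necessary for copulas with full support, but not in general.

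Our second goal is to express the bias condition of Theorem 1 through the smoothness of $C$ (Theorems 2 and 3). This calls for converse inequalities of approximation theory. Such inequalities are known for convolutions [Ditzian and Ivanov (1993), Ditzian and Prymak (2010)], which essentially covers the bias of the transformation estimator, and for certain univariate averages [Felten (1999)]. For shrinking bandwidths we use the Lipschitz property of copulas to reduce the problem to a convolution, at a cost of only $O(h^2)$.

Section 2 describes the estimators and states the results. Section 3 contains examples and explains one limitation. The proofs are in the Appendix.

## 2. Kernel estimators and their weak convergence

We write $|\cdot|$ for the $\ell_1$-norm, so that copulas are 1-Lipschitz, and $\|\cdot\|$ for the supremum norm. The independence copula is $\Pi(u)=u_1\cdots u_d$.

### 2.1. The estimators

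Let $R_{ij}$ be the rank of the $i$th observation in coordinate $j$. We allow any pseudo-observations $\hat U_{ij}\in(0,1]$ with

$$\max_{i,j}|\hat U_{ij}-R_{ij}/(n+1)|=o_P(n^{-1/2}),\tag{1}$$

a property implied by assumption (16) of OGV. From now on $C_n$ is their empirical distribution function.

Let $k$ be a symmetric probability density of bounded variation that vanishes outside $[-1,1]$, and let $Z$ have density $k$. Let $\Phi$ be a distribution function whose derivative is continuous, positive and tends to zero at $\pm\infty$. The letter $M$ denotes constants depending only on $d$, $k$ and $\Phi$.

Put $b(w)=\min(\sqrt w,\sqrt{1-w})$. For $0<h\le1/4$, the local linear kernel is

$$k_{w,h}(x)=\frac{k(x)(a_2-a_1x)}{a_0a_2-a_1^2}\,\mathbb I\Big\{\frac{w-1}h<x<\frac wh\Big\},\qquad a_l=\int_{(w-1)/h}^{w/h}x^lk(x)\,dx .$$

The interval of integration contains $[-1,0]$ or $[0,1]$, so the denominator is bounded away from zero. Hence $k_{w,h}$ has variation at most $M$, and

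$$\int|k_{w,h}-k_{w',h}|\le M|w-w'|/h.\tag{2}$$

It has integral one and first moment zero, and it equals $k$ for $h\le w\le1-h$.

Each estimator has the form

$$\hat C_n=S_{h_n}C_n,\qquad S_hg(u)=\int g\,d\nu_{u,h},\qquad \nu_{u,h}=\nu_{u_1,h}\otimes\cdots\otimes\nu_{u_d,h}.$$

The signed measures $\nu_{w,h}$ on $[0,1]$ are given by

$$\int g\,d\nu_{w,h}=\begin{cases}\int g(w-hb(w)x)\,k_{w,h}(x)\,dx&\text{(LLS, shrunken local linear)},\\ \mathrm E\,\tilde g(w-hb(w)Z)&\text{(MRS, shrunken mirror-reflection)},\\ \mathrm E\,g(\Phi(\Phi^{-1}(w)-hZ))&\text{(T, transformation)}.\end{cases}$$

Here $\tilde g$ extends $g$ by $\tilde g(y)=2g(0)-g(-y)$ for $y<0$ and $\tilde g(y)=2g(1)-g(2-y)$ for $y>1$. We set $\nu_{w,h}=\delta_w$ if $h=0$ or $w\in\{0,1\}$.

These are the $d$-variate forms of estimators (10), (14) and (15) of OGV. For (14), note that if $g=\mathbb I\{z\le\cdot\}$ with $z\in(0,1]$, then $1+\tilde g$ is a.e. the sum of the three reflected indicators, and $\mathrm E\tilde g(-sZ)=0$.

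Replacing $b$ by 1, at the endpoints too, gives the unshrunken estimators LL and MR. We also consider the variant LLA of LLS in which $k_{w,h}$ is replaced by $k_{w,hb(w)}$, so that the weights are adapted to the bandwidth actually used.

Let $\phi_t(w)$ be $w+tb(w)$ for LLS, LLA and MRS, $w+t$ for LL and MR, and $\Phi(\Phi^{-1}(w)+t)$ for T. The definitions give two properties common to all six estimators.

**(P1)** The measure $\nu_{w,h}$ has mass one and total variation at most $M$, and it is carried by $[w-Mh,w+Mh]$. The operator $S_h$ preserves continuity.

**(P2)** Let $I\subset(0,1)$ be a compact interval. For small $h$ and $w\in I$, $\nu_{w,h}$ is the law of $\phi_{hZ}(w)$. The Lipschitz constant of $\phi_t-\mathrm{id}$ on $I$ tends to zero as $t\to0$.

### 2.2. A differentiability condition

Let $\Sigma(u)$ be the covariance matrix of $(\mathbb I\{U_j\le u_j\})_{j\le d}$, and let $L(u)\subset\mathbb R^d$ be its range. If $\xi\in L(u)$, then $\xi_j=0$ whenever $u_j\in\{0,1\}$. Therefore

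$$D_t(v,\xi)=\{C(v+t\xi)-C(v)\}/t$$

is defined for $v\in[0,1]^d$ near $u$ and small $t>0$. Our condition is

**(D)** for every $u\in[0,1]^d$ and $\xi\in L(u)$, the limit $\dot C(u;\xi)=\lim_{v\to u,\ t\downarrow0}D_t(v,\xi)$ exists.

The limit is linear in $\xi$, because $D_t(v,\xi+\xi')=D_t(v+t\xi',\xi)+D_t(v,\xi')$ and $D_t(v,c\xi)=cD_{ct}(v,\xi)$ for $c>0$.

Condition (S) implies (D), with $\dot C(u;\xi)=\sum_{j:\,0<u_j<1}C_j(u)\xi_j$. Conversely, suppose that

$$L(u)=\operatorname{span}\{e_j:0<u_j<1\}\quad\text{for all }u,\tag{3}$$

as is the case when $C$ has full support. Then (D) with $\xi=\pm e_j$ gives first the existence and then the continuity of $C_j$. So under (3) the two conditions coincide.

Let $B_C$ be the continuous centered Gaussian process with covariance $C(u\wedge v)-C(u)C(v)$, and put

$$W(u)=(B_C(u_1,1,\dots,1),\dots,B_C(1,\dots,1,u_d)).$$

The vector $W(u)$ has covariance $\Sigma(u)$, so it lies in $L(u)$. Under (D) we define the centered Gaussian process

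$$G_C(u)=B_C(u)-\dot C(u;W(u)).$$

Under (S) this is the classical limit.

### 2.3. Moduli of smoothness

For LLS, LLA, MRS and T, put

$$\Delta_{j,t}C(u)=C(\dots,\phi_t(u_j),\dots)-2C(u)+C(\dots,\phi_{-t}(u_j),\dots)$$

if $\phi_{\pm t}(u_j)\in[0,1]$, and $\Delta_{j,t}C(u)=0$ otherwise. Define

$$\omega(h)=\max_j\sup_{t\le h}\|\Delta_{j,t}C\|,\qquad \Omega(h)=\sup_{t\le h}\Big\|\sum_{j=1}^d\Delta_{j,t}C\Big\|,\qquad \mathcal E(h)=\|S_hC-C\|.$$

For the shrunken estimators, $\omega$ is a second order modulus of Ditzian and Totik (1987). The modulus $\Omega\le d\,\omega$ is its analogue for the operator $\sum_jb(u_j)^2\partial_j^2$. Neither depends on the kernel.

### 2.4. Main results

Let $\mathbb C_n=\sqrt n(\hat C_n-C)$ and $\mu_n=\sqrt n(S_{h_n}C-C)$. Weak convergence, written $\rightsquigarrow$, is in $\ell^\infty([0,1]^d)$ in the sense of van der Vaart and Wellner (1996). In all statements $C$ is an arbitrary copula and $0\le h_n\to0$.

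**THEOREM 1.** *For each of the six estimators, $\mathbb C_n$ converges weakly if and only if (D) holds and $\mu_n$ converges uniformly. If $\mu_n\to\mu$, the limit is $G_C+\mu$. If (D) fails, no subsequence of $\mathbb C_n$ converges weakly.*

*In particular, $\sqrt n(C_n-C)$ converges weakly if and only if (D) holds.*

Thus a centered limit exists exactly when (D) holds and $\sqrt n\,\mathcal E(h_n)\to0$, and that limit is $G_C$. The next two theorems make this explicit.

**THEOREM 2.** *For MRS, LLA and T, and all $0\le h\le1/4$,*

$$\mathcal E(h)\le M\{\Omega(h)+h^2\},\qquad \Omega(h)\le M\{\mathcal E(h)+h^2\}.\tag{4}$$

*For each fixed copula, $\mathcal E(h)$ and $\Omega(h)$ are of the same order as $h\to0$. Consequently, $\mathbb C_n$ converges weakly to a centered limit if and only if (D) holds and $\sqrt n\,\Omega(h_n)\to0$.*

**THEOREM 3.** *For LLS, LLA, MRS and T, condition (D) together with $\sqrt n\,\omega(h_n)\to0$ implies $\mathbb C_n\rightsquigarrow G_C$. These two conditions are also necessary for a centered limit if, for some $A<\infty$ and $\gamma>1/4$,*

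$$h_m\le A(n/m)^\gamma h_n\qquad\text{for all large }n\text{ and all }m\ge n.\tag{5}$$

**COROLLARY 1.** *Let $h_n\asymp n^{-\gamma}$. For LLS, LLA, MRS and T, the process $\mathbb C_n$ converges weakly to a centered limit if and only if the following holds.*

| Bandwidth exponent | Necessary and sufficient condition |
|---|---|
| $\gamma>1/2$ | (D) |
| $\gamma=1/2$ | (S) |
| $1/4<\gamma<1/2$ | $\omega(h)=o(h^{1/(2\gamma)})$ as $h\to0$ |
| $0<\gamma\le1/4$ | $C=\Pi$ for LLS, LLA and MRS; never for T |

At the rate $n^{-1/3}$ considered by OGV, the single condition $\omega(h)=o(h^{3/2})$ is therefore necessary and sufficient. It requires no second derivatives. When their growth bound does hold, the range of bandwidths can be determined exactly.

**COROLLARY 2.** *Suppose that the derivatives $C_{jj}=\partial^2C/\partial u_j^2$ exist on $(0,1)^d$ and that*

$$|C_{jj}(u)|\le K/\{u_j(1-u_j)\},\qquad j=1,\dots,d.\tag{6}$$

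*For T, suppose also that $\Phi''$ exists and that $\Phi''$ and $\Phi'^2/\{\Phi(1-\Phi)\}$ are bounded. Then, for LLS, LLA, MRS and T, (S) holds and $\mathbb C_n\rightsquigarrow G_C$ whenever $nh_n^4\to0$. If $C\ne\Pi$, the condition $nh_n^4\to0$ is also necessary for a centered limit.*

Appendix D of OGV verifies (6) for the bivariate Clayton, Gumbel, normal and Student copulas. Neither their bound on the mixed derivative nor their continuity condition (19) is needed.

**REMARK.** At $u=(w,1,\dots,1)$, the sum $\sum_j\Delta_{j,t}C(u)$ for T is a second difference of $\Phi$. So some smoothness of $\Phi'$ is indispensable, in addition to the boundedness of $\Phi'$ and $\Phi'^2/\Phi$ assumed by OGV. The normal and logistic distributions satisfy the assumptions of Corollary 2.

## 3. Examples and a limitation

### 3.1. Convergence without (S)

For $C(u)=u_1\wedge u_2$, the space $L(w,w)$ is spanned by $(1,1)$ when $0<w<1$. Hence (D) holds, and $G_C=0$.

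There are also examples with a nondegenerate limit. Take the Archimedean copula $C_*(u)=1/\log(e^{1/u_1}+e^{1/u_2}-e)$ [Nelsen (2006), family (4.2.19)]. Put

$$C(u)=\tfrac12+\tfrac12C_*(2u_1-1,2u_2-1)\ \text{ on }[\tfrac12,1]^2,\qquad C(u)=u_1\wedge u_2\ \text{ elsewhere}.$$

We have $\partial_jC_*=C_*^2u_j^{-2}e^{1/u_j}/(e^{1/u_1}+e^{1/u_2}-e)$. Thus $\nabla C_*\to(1,0)$ as $u\to(0,w)$ with $w>0$, and symmetrically. It follows that (S) fails only on the segment $\{(w,w):0<w\le1/2\}$, where $L$ is spanned by $(1,1)$.

If $x=1/u_1\ge y=1/u_2\to\infty$, then

$$\partial_1C_*+\partial_2C_*=\{1+o(1)\}\,\frac{1+(y/x)^2e^{y-x}}{1+e^{y-x}}\to1 .$$

So (D) holds on the whole segment, including its endpoint. By Corollary 1, the kernel processes have a centered limit for $\gamma>1/2$ and for no $\gamma\le1/2$.

### 3.2. Irregular bandwidths for LLS

Theorem 1 covers LLS for every bandwidth sequence. For sequences violating (5), however, we do not have a kernel-free form of its bias condition. The next result shows that neither modulus provides one.

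**PROPOSITION 1.** *There are bivariate copulas satisfying (S), and sequences $h_n\to0$, with either of the following properties:*

(i) *$\sqrt n\,\Omega(h_n)\to0$, but the LLS process does not converge;*

(ii) *$\sqrt n\,\omega(h_n)\not\to0$, but the LLS and MRS processes converge to $G_C$.*

## APPENDIX A: PROOF OF THEOREM 1

Write $t_n=n^{-1/2}$ and $\operatorname{osc}_\delta g=\sup_{|u-v|\le\delta}|g(u)-g(v)|$. Extend $C$ to $\mathbb R^d$ by truncating each coordinate to $[0,1]$. By (P1),

$$\|S_hg-g\|\le M\operatorname{osc}_{Mh}g.\tag{7}$$

**STEP 1: A representation valid for every copula.** Let $H_n$ be the empirical distribution function of the unobserved sample from $C$. Then $\alpha_n=\sqrt n(H_n-C)\rightsquigarrow B_C$.

Let $Q_{nj}$ be the increasing piecewise linear bijection of $[0,1]$ that sends $i/(n+1)$ to the $i$th order statistic in coordinate $j$. Put $Q_n(u)=(Q_{nj}(u_j))_j$ and $\beta_n=\sqrt n(Q_n-\mathrm{id})$.

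The $j$th margin of $H_n$ at $Q_{nj}(w)$ is within $1/n$ of $w$. So $\beta_{nj}=-\alpha_{nj}\circ Q_{nj}+O(t_n)$, where $\alpha_{nj}$ is the $j$th margin of $\alpha_n$. This gives $\|\beta_n\|=O_P(1)$. Asymptotic equicontinuity of $\alpha_n$ then gives

$$(\alpha_n,\beta_n)\rightsquigarrow(B_C,-W).$$

The function $H_n\circ Q_n$ is the empirical distribution function of the vectors $(R_{ij}/(n+1))_j$. If $\varepsilon_n$ is the maximum in (1), it differs from $C_n$ by at most $d\{2(n+1)\varepsilon_n+1\}/n$. Hence, uniformly on the cube,

$$\sqrt n(C_n-C)=\alpha_n+\Gamma_n(\beta_n)+o_P(1),\qquad \Gamma_n(\beta)(u)=\frac{C(u+t_n\beta(u))-C(u)}{t_n}.\tag{8}$$

**STEP 2: Sufficiency.** The set of pairs $(u,\eta)$ with $\Sigma(u)\eta=0$ has a countable dense subset, on which $\eta^{\mathsf T}W(u)=0$ almost surely. By continuity, $W$ lies almost surely in the space $\mathcal B$ of continuous maps $\beta$ with $\beta(u)\in L(u)$ for all $u$.

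Assume (D). Let $\beta^{(n)}\to\beta\in\mathcal B$ uniformly and $u^{(n)}\to u$. Since $C$ is Lipschitz,

$$\Gamma_n(\beta^{(n)})(u^{(n)})=D_{t_n}(u^{(n)},\beta(u))+o(1)\to\dot C(u;\beta(u)).$$

The same holds along subsequences. As the cube is compact, $\Gamma_n(\beta^{(n)})$ converges uniformly to $\dot C(\cdot\,;\beta(\cdot))$, and this function is continuous.

This is the hypothesis of the extended continuous mapping theorem [van der Vaart and Wellner (1996), Theorem 1.11.1]. By (8), $\sqrt n(C_n-C)\rightsquigarrow G_C$, and $G_C$ has continuous paths. Now (7) gives

$$\mathbb C_n=S_{h_n}\{\sqrt n(C_n-C)\}+\mu_n=\sqrt n(C_n-C)+\mu_n+o_P(1).\tag{9}$$

This proves sufficiency and identifies the limit.

**STEP 3: Necessity of (D).** Suppose that $\mathbb C_n$ converges weakly along a subsequence, to which we restrict attention. By (7) and (8), $\mathbb C_n=\alpha_n+Y_n+o_P(1)$, where

$$Y_n(v)=t_n^{-1}\Big\{\int C(y+t_n\beta_n(y))\,\nu_{v,h_n}(dy)-C(v)\Big\}.$$

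The process $Y_n$ is continuous, and $\alpha_n$ is at distance $o_P(1)$ from the continuous functions. So the limit of $\mathbb C_n$ has continuous paths. Consequently $\mathbb C_n$, and with it $Y_n$, is asymptotically equicontinuous in probability.

Fix $u$ and $\xi\in L(u)$, and consider the deterministic functions

$$\psi_n(v)=t_n^{-1}\Big\{\int C(y+t_n\xi)\,\nu_{v,h_n}(dy)-C(v)\Big\}.$$

Let $\varepsilon>0$. The Gaussian vector $-W(u)$ has support $L(u)$, so $\liminf_n\Pr(|\beta_n(u)-\xi|<\varepsilon)>0$. Hence there is $\delta>0$ such that, for all large $n$, some outcome satisfies

$$|\beta_n(u)-\xi|<\varepsilon,\qquad\operatorname{osc}_{2\delta}\beta_n<\varepsilon,\qquad\operatorname{osc}_\delta Y_n<\varepsilon .$$

At that outcome, (P1) gives $|Y_n(v)-\psi_n(v)|\le M\varepsilon$ for $|v-u|\le\delta$. We conclude that

$$\lim_{\delta\downarrow0}\limsup_n\sup_{|v-u|\le\delta}|\psi_n(v)-\psi_n(u)|=0.\tag{10}$$

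The choice $\xi=0$ shows that $\mu_n$ also satisfies (10).

If $\xi_j\ne0$, then $0<u_j<1$. For such $j$, (P2) gives $\phi_{h_nZ}(v_j+t_n\xi_j)=\phi_{h_nZ}(v_j)+t_n\xi_j+o(t_n)$, uniformly in $Z$ and in $v$ near $u$. The remaining coordinates are not shifted. Therefore, uniformly near $u$,

$$\psi_n(v)=t_n^{-1}\{S_{h_n}C(v+t_n\xi)-C(v)\}+o(1)=\mu_n(v+t_n\xi)+D_{t_n}(v,\xi)+o(1).$$

It follows that $D_{t_n}(\cdot,\xi)$ satisfies (10) as well.

Given $\varepsilon>0$, choose a small $\delta$ such that $|D_{t_n}(v,\xi)-D_{t_n}(u,\xi)|\le\varepsilon$ for $|v-u|\le\delta$ and large $n$. Fix $v$ and $s>0$ with $|v-u|+s|\xi|\le\delta$. Telescoping gives

$$D_s(v,\xi)=\frac{t_n}s\sum_{i=0}^{\lfloor s/t_n\rfloor-1}D_{t_n}(v+it_n\xi,\xi)+O(t_n/s).$$

Thus $\limsup_n|D_s(v,\xi)-D_{t_n}(u,\xi)|\le\varepsilon$. Any two such quotients $D_s(v,\xi)$ therefore differ by at most $2\varepsilon$. By Cauchy's criterion, (D) holds.

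**STEP 4: Necessity of the convergence of $\mu_n$.** If $\mathbb C_n$ converges, Step 3 makes (9) available. It shows that the continuous functions $\mu_n$ are bounded and equicontinuous. For any uniform limit point $\mu$, the weak limit of $\mathbb C_n$ is distributed as $G_C+\mu$. So $\mu$ is the mean of that limit and is unique. By the Arzelà–Ascoli theorem, $\mu_n\to\mu$. ∎

## APPENDIX B: PROOF OF THEOREM 2

### B.1. Freezing the bandwidth

For the shrunken estimators, let $\pi:\mathbb R\to[0,1]$ be truncation and let $q=b\circ\pi$. For T, let $\pi=\Phi$ and $q=1$. Both maps act coordinatewise on vectors, and $\odot$ is the coordinatewise product. The function $f=C\circ\pi$ is bounded and $M$-Lipschitz on $\mathbb R^d$. For fixed $h$, put

$$F_y(x)=f(y+hq(y)\odot x).$$

**LEMMA B.1.** *If $y'=y+hq(y)\odot z$, then $|q(y'_j)-q(y_j)|\le h|z_j|$, and*

$$|F_y(z+x)-F_{y'}(x)|\le Mh^2|z|\qquad\text{for }x\in[-1,1]^d.$$

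PROOF. Since $q^2$ is 1-Lipschitz,

$$q(y_j)\,|q(y_j')-q(y_j)|\le|y_j'-y_j|=hq(y_j)|z_j|.$$

This proves the first claim, which is trivial if $q(y_j)=0$. The second follows because $F_y(z+x)=f(y'+hq(y)\odot x)$ and $f$ is Lipschitz. ∎

For a signed measure $\lambda$ on $[-1,1]^d$, put $T_h(\lambda)=\sup_y|\int F_y\,d\lambda|$. Let $P_1$ have density $\prod_jk(x_j)$, and let

$$\lambda_s=\sum_j(\delta_{se_j}+\delta_{-se_j}-2\delta_0),\qquad 0<s\le1.$$

For MRS, LLA and T,

$$|\mathcal E(h)-T_h(P_1-\delta_0)|\le Mh^2.\tag{11}$$

For T the two quantities are equal. For MRS and LLA, $\nu_{w,h}$ is the law of $\pi(w+hb(w)Z)$ when $b(w)\ge h$. When $b(w)<h$, both measures have mass one and are carried by $[w-h^2,w+h^2]$. Replacing one factor of $\nu_{u,h}$ at a time gives (11).

In the same way, for all four estimators,

$$|F_y(se_j)-2F_y(0)+F_y(-se_j)-\Delta_{j,sh}C(\pi(y))|\le2h^2.\tag{12}$$

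Hence $\Omega(h)$ and $\sup_sT_h(\lambda_s)$ differ by at most $Mh^2$.

### B.2. Division of measures

Comparing two averages by dividing one measure by the other is an idea of Boman and Shapiro (1971). We need the quotient to have a finite first moment.

For a signed measure or density $m$, put $N_r(m)=\int(1+|x|/r)\,|m|(dx)$. This norm is submultiplicative for convolutions and tensor products. Let $P_2$ be the uniform distribution on the union of the segments $[-e_j,e_j]$.

**LEMMA B.2.** *Let $P\in\{P_1,P_2\}$. Let $\lambda$ be a signed measure on $[-1,1]^d$ with mass zero and total variation at most $4d$, invariant under permutations and sign changes of the coordinates. Then $\lambda=m*(P-\delta_0)$ for some $m$ with $N_1(m)\le M$.*

PROOF. Put $c=\int x_1^2\,d\lambda/\int x_1^2\,dP$ and $\rho=\lambda-c(P-\delta_0)$. By symmetry, all moments of $\rho$ of order at most three vanish. We claim that

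$$N_1(\rho*P^{*n})\le Mn^{-3/2},\qquad n\ge1.\tag{13}$$

Given this, $m=c\delta_0-\sum_{n\ge0}\rho*P^{*n}$ has the required properties. It suffices to prove (13) for large $n$.

We start in dimension one, where $N_{\sqrt n}(k^{*n})\le2$. The Fourier transform $\hat k(\zeta)$ is $1-\zeta^2\mathrm EZ^2/2+o(\zeta^2)$ at zero, is $O(1/|\zeta|)$ at infinity, and has modulus less than one for $\zeta\neq0$. So $|\hat k(\zeta)|^2\le(1+c_0\zeta^2)^{-1}$ for some $c_0>0$. Moreover $|\hat k'(\zeta)|\le|\zeta|$ and $|\hat k''|\le1$.

For $n\ge6$ and $g=(k^{*n})'$, these bounds give

$$|\hat g|+|\hat g''|/n\le(4|\zeta|+n|\zeta|^3)(1+c_0\zeta^2)^{-(n-2)/2}.$$

The right side has $L^2$-norm at most $Mn^{-3/4}$. By the Cauchy–Schwarz inequality and Plancherel's theorem,

$$N_{\sqrt n}(g)\le Mn^{1/4}\|(1+x^2/n)g\|_{L^2}\le Mn^{-1/2}.$$

Now let $p=\bigotimes_jk^{*n_j}$ with $n/(2d)\le n_j\le n$. Split each factor into four convolution powers of nearly equal order, and differentiate each at most once. This yields $N_{\sqrt n}(\partial^\alpha p)\le Mn^{-2}$ for every derivative of order four.

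By Taylor's formula with integral remainder, $\rho*p$ is a sum of such derivatives convolved with measures on $[-1,1]^d$ of total variation at most $M$. Therefore

$$N_1(\rho*p)\le\sqrt n\,N_{\sqrt n}(\rho*p)\le Mn^{-3/2}.$$

This proves (13) for $P_1$.

The measure $P_2^{*n}$ is a mixture of such products, with $k$ uniform on $[-1,1]$ and $(n_j)$ multinomial. The components with $\min_jn_j<n/(2d)$ have exponentially small total weight, and each has $N_1$-norm at most $1+n$. So (13) holds for $P_2$ too. ∎

In the setting of Lemma B.2,

$$\int F_y\,d\lambda=\iint F_y(z+x)\,(P-\delta_0)(dx)\,m(dz).$$

Applying Lemma B.1 to the inner integral gives

$$T_h(\lambda)\le M\{T_h(P-\delta_0)+h^2\}.$$

With $\lambda=\lambda_s$ and $P=P_1$, this and (11)–(12) give the second inequality in (4). For the first, take $\lambda=P_1-\delta_0$ and $P=P_2$, and note that $P_2-\delta_0=(2d)^{-1}\int_0^1\lambda_s\,ds$.

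### B.3. Saturation

The next lemma uses the parabola argument of Bajšanski and Bojanić (1964).

**LEMMA B.3.** *For LLS, LLA and MRS with $C=\Pi$, we have $\mathcal E=\Omega=\omega=0$. For these estimators with $C\neq\Pi$, and for T with any $C$, there is $c>0$ such that $\min\{\mathcal E(h),\Omega(h)\}\ge ch^2$ for all small $h$.*

PROOF. The first claim holds because the measures $\nu_{w,h}$ reproduce affine functions.

Let $C\ne\Pi$, and choose the sign so that $\pm(C-\Pi)$ has maximum $\|C-\Pi\|$. Put $\varepsilon=\|C-\Pi\|/(2d)$, and let $u^*$ maximize

$$g(u)=\pm(C-\Pi)(u)+\varepsilon\sum_ju_j^2.$$

Then $C(u^*)\ne\Pi(u^*)$. So $u^*$ is not a vertex, and $\kappa=\sum_jb(u_j^*)^2>0$.

For small $h$, $\nu_{u^*,h}$ is a probability measure by (P2). Thus $S_hg(u^*)\le g(u^*)$, and also $\Delta_{j,h}g(u^*)\le0$. This means

$$\pm(S_hC-C)(u^*)\le-\varepsilon\kappa h^2\,\mathrm EZ^2,\qquad\pm\sum_j\Delta_{j,h}C(u^*)\le-2\varepsilon\kappa h^2 .$$

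For T, the function $\Phi$ is bounded and nonconstant, hence not convex. So $\Phi(x)-\ell(x)+\varepsilon x^2$ has a local maximum $x^*$ for some affine $\ell$ and some $\varepsilon>0$. The same computation applies at $u^*=(\Phi(x^*),1,\dots,1)$. ∎

Lemma B.3 allows us to absorb the terms $h^2$ in (4). Together with Theorem 1, this proves Theorem 2. ∎

## APPENDIX C: PROOFS OF THEOREM 3 AND THE COROLLARIES

**LEMMA C.1.** *For LLS, LLA, MRS and T, and $0<t\le h\le1/4$,*

$$\mathcal E(h)\le M\{\omega(h)+h^2\},\tag{14}$$

$$\omega(t)\le M\{\mathcal E(h)+h^2+(t/h)^2\omega(h)\}.\tag{15}$$

PROOF. We first recall a Whitney-type inequality. Let $g$ be continuous on $[-3,3]$, and suppose that its second differences with step at most one are bounded by $\kappa$. Then $g$ is within $9\kappa$ of its chord.

To see this, go to a point where the distance to the chord is largest, and take as step the distance to the nearest endpoint. The resulting second difference is at least as large in modulus as the distance to the chord. It is a sum of nine second differences with one third of the step.

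By Lemma B.1 and (12), we obtain:

**(W)** On each segment crossing $[-3,3]^d$ parallel to an axis, $F_y$ is within $M\{\omega(h)+h^2\}$ of an affine function.

For LLS, $k_{w,h}$ reproduces affine functions. So (W), applied one coordinate at a time, gives (14). For the other estimators, (14) follows from (4).

Let $P_y$ have density $\prod_jp_j(x_j)$, where $p_j(x)=k_{\pi(y_j),h}(-x)$ for LLS and $p_j=k$ otherwise. We claim that

$$\Big|\int F_y(z+x)\,P_y(dx)-F_y(z)\Big|\le\mathcal E(h)+Mh^2,\qquad z\in[-2,2]^d.\tag{16}$$

Except for LLS, this follows from Lemma B.1 and (11).

For LLS, take $y'$ as in Lemma B.1. Then $\int F_{y'}\,dP_{y'}=S_hC(\pi(y'))$ and $F_y(z)=C(\pi(y'))$. So it remains to show that $\int F_{y'}\,d(P_y-P_{y'})=O(h^2)$.

The $j$th factors of $P_y$ and $P_{y'}$ differ only if $q(y_j)$ or $q(y_j')$ is less than $\sqrt h$. In that case both are at most $2\sqrt h$. By (2), the difference of the two factors has $L^1$-norm at most $M\sqrt h$, and it has integral zero. The oscillation of $F_{y'}$ in $x_j\in[-1,1]$ is at most $4h^{3/2}$. This proves (16).

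Applying (16) twice gives

$$\Big|F_y(z)-\int F_y(z+x)\,P_y^{*2}(dx)\Big|\le M\{\mathcal E(h)+h^2\},\qquad z\in[-1,1]^d.$$

Take the second difference at $z=0$ in direction $j$, with step $s\le t/h$. In the integral, this replaces $p_j*p_j$ by

$$\{p_j(\cdot+s/2)-p_j(\cdot-s/2)\}^{*2}.$$

This function is supported in $[-3,3]$ and annihilates affine functions. Its $L^1$-norm is at most $Ms^2$, since $p_j$ has bounded variation. By (W), the second difference of the integral is at most $Ms^2\{\omega(h)+h^2\}$. Now (12) gives (15). ∎

**PROOF OF THEOREM 3.** Sufficiency follows from Theorem 1, (14), Lemma B.3 and $\Omega\le d\,\omega$.

For necessity we use the iteration of Berens and Lorentz (1972). Theorem 1 gives (D). Together with (5), it also gives $\varepsilon_n=\sqrt n\{\mathcal E(h_n)+h_n^2\}\to0$. Put $r_n=\sqrt n\,\omega(h_n)$.

Let $J\ge2$ be an integer with $AJ^{-\gamma}\le1$. For large $m$ and $n=\lfloor m/J\rfloor$, (5) and (15) yield

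$$r_m\le M\sqrt{2J}\,(\varepsilon_n+A^2J^{-2\gamma}r_n).$$

Since $\gamma>1/4$, we can choose $J$ so that the coefficient of $r_n$ is at most $1/2$. By induction, $(r_m)$ is bounded. Then $\limsup r_m\le\frac12\limsup r_m$, so $r_m\to0$. ∎

**LEMMA C.2.** (a) *Condition (S) implies $\omega(h)=o(h)$.*

(b) *Condition (D) and $\omega(h)=o(h)$ together imply (S).*

(c) *If $\omega(h)=O(h^s)$ for some $s>1$, then (S) holds.*

PROOF. (a) For the shrunken estimators, $|\Delta_{j,t}C(u)|\le2t\delta$ where $b(u_j)\le\delta$. Elsewhere, $\Delta_{j,t}C=o(t)$ uniformly, by uniform continuity of $C_j$. For T, the derivative $\partial_jf(y)=C_j(\pi(y))\Phi'(y_j)$ is uniformly continuous on $\mathbb R^d$.

(b) We verify (3). Suppose that $\Sigma(u)\eta=0$, with $\eta_1\ne0$ and $0<u_1<1$, say. Put

$$V(w)=\operatorname{Var}\Big(\eta_1\mathbb I\{U_1\le w\}+\sum_{j>1}\eta_j\mathbb I\{U_j\le u_j\}\Big).$$

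For $w=u_1$ the random variable is almost surely constant. Hence $V(w)=\eta_1^2|w-u_1|(1-|w-u_1|)$. So the second difference $V(\phi_t(u_1))-2V(u_1)+V(\phi_{-t}(u_1))$ is of exact order $t$.

On the other hand, $V$ is a quadratic polynomial plus a linear combination of the functions $w\mapsto C(w,1,\dots,1,u_j,1,\dots,1)$. Since $\omega(t)=o(t)$ and $t\mapsto\phi_t(u_1)$ is continuously differentiable, the same difference is $o(t)$. This is a contradiction.

(c) For the shrunken estimators, work on $\{\delta\le u_j\le1-\delta\}$. There the ordinary second differences of $C$ in direction $j$ with step $r$ are $O(r^s)$, uniformly. Hence

$$D_{2r}(\cdot,e_j)-D_r(\cdot,e_j)=O(r^{s-1}).$$

The continuous functions $D_{2^{-l}}(\cdot,e_j)$ therefore converge uniformly. Integration in $u_j$ shows that their limit is $C_j$. For T, apply this argument in the variable $\Phi^{-1}(u_j)$ and use the chain rule. ∎

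**PROOF OF COROLLARY 1.** The last row follows from Theorem 1 and Lemma B.3.

For $\gamma>1/4$, (5) holds. Since $\omega$ is monotone, $\sqrt n\,\omega(h_n)\to0$ is equivalent to $\omega(h)=o(h^{1/(2\gamma)})$. This is automatic for $\gamma>1/2$, because $\omega(h)\le Mh$. The second and third rows follow from Theorem 3 and Lemma C.2. ∎

**PROOF OF COROLLARY 2.** For the shrunken estimators, let $u\in(0,1)^d$ and $s=tb(u_j)\le b(u_j)^2$. By (6),

$$|\Delta_{j,t}C(u)|\le\int_{-s}^s\frac{2K(s-|r|)}{b(u_j)^2-|r|}\,dr\le\frac{4Ks^2}{b(u_j)^2}=4Kt^2 .$$

This extends to the closed cube by continuity. For T, the derivative $\partial_j^2f=C_{jj}\Phi'^2+C_j\Phi''$ is bounded.

In both cases $\omega(h)=O(h^2)$. Lemma C.2(c) gives (S), and (14) gives $\mathcal E(h)=O(h^2)$. Theorem 1 and Lemma B.3 complete the proof. ∎

## APPENDIX D: PROOF OF PROPOSITION 1

We perturb the Clayton copula $C_0(u)=u_1u_2/(u_1+u_2-u_1u_2)$. It satisfies (6) and has density $2u_1u_2/(u_1+u_2-u_1u_2)^3$.

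For $w=\theta h$ with $0\le\theta<1$, the second moment of $k_{w,h}$ is

$$\kappa(\theta)=\frac{a_2^2-a_1a_3}{a_0a_2-a_1^2}.$$

By the Cauchy–Schwarz inequality, $\kappa(0)<0$. Fix a small $\theta>0$ with $\kappa(\theta)<0$.

For $l\ge l_0$, with $l_0$ large, put $\tau_l=2^{-2^l}$ and $R_l=\tau_l^{-1/4}$. Let $\chi$ be smooth, equal to 1 on $(-\infty,1/2]$ and to 0 on $[1,\infty)$. Define

$$\Lambda_l(x)=(x_1^2-x_2^2)\,\chi\Big(\frac{\log(x_1^2+x_2^2)}{2\log R_l}\Big).$$

The derivatives $\partial_j^2\Lambda_l$ are $O(1)$. The mixed derivative, the Laplacian and the third derivatives of $\Lambda_l$ are all $O(1/\log R_l)$.

Take centers $p_l=(\theta\tau_l,2\tau_l)$ for (i) and $p_l=(\frac14+\sqrt{\tau_l},\frac14)$ for (ii). Define

$$g_l(p_l+\tau_lb(p_l)\odot x)=\varepsilon\tau_l^2(\log R_l)\Lambda_l(x),\qquad C=C_0+\sum_lg_l .$$

Let $B_l$ be the box corresponding to $x\in[-2R_l,2R_l]^2$. These boxes are disjoint, and $b(u_j)/b(p_{lj})=1+O(\tau_l^{1/4})$ on $B_l$.

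On $B_l$, the density of $C_0$ is at least a constant times $\{b(p_{l1})b(p_{l2})\}^{-1}$, and $\partial_1\partial_2g_l$ is $O(\varepsilon)$ times this quantity. So $C$ is a copula for small $\varepsilon$. It satisfies (S): in (i) the boxes accumulate only at the origin, and in (ii) we have $\|\nabla g_l\|\to0$.

For $t\le\tau_l$, the differences $\Delta_{j,t}g_l$ vanish outside $B_l$. On $B_l$, Taylor's formula and the bounds above give $\sum_j\Delta_{j,t}g_l=O(t^2)$, uniformly in $l$. Also $\sum_{m>l}\|g_m\|=O(\tau_l^2)$. Therefore

$$\Omega(\tau_l)=O(\tau_l^2).$$

In case (i), LLS satisfies

$$(S_{\tau_l}C-C)(p_l)=\varepsilon\tau_l^2(\log R_l)\{\kappa(\theta)-\mathrm EZ^2\}+O(\tau_l^2).$$

In case (ii), LLS and MRS act identically on $\sum_lg_l$. By (4) and (14), both have $\mathcal E(\tau_l)=O(\tau_l^2)$. However,

$$\Delta_{1,\tau_l}C(p_l)=2\varepsilon\tau_l^2\log R_l+O(\tau_l^2).$$

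Finally, let $n_l=\lceil\tau_l^{-4}/\log R_l\rceil$. Take $h_n=\tau_l$ if $n=n_l$, and $h_n=1/n$ otherwise. Then $\sqrt{n_l}\,\tau_l^2\to0$, whereas $\sqrt{n_l}\,\tau_l^2\log R_l\to\infty$. Both assertions now follow from Theorem 1. ∎
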